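# A short proof of the classification of simply laced twin buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Weiß classified the simply laced foundations that occur in twin buildings. We derive his theorem from a single criterion: a foundation is integrable exactly when its Hua maps extend across every edge. Sufficiency is proved by one construction, valid for all diagrams, coordinate rings and characteristics. Its key computation consists of the three Moufang identities. Solving the criterion is elementary algebra. We also obtain the simply laced case of Tits' rank 3 conjecture without using the classification.

## 1. Statements

### Foundations

Let $\Gamma$ be a connected graph with vertex set $I$, where $|I|\ge2$ and $I$ may be infinite. Write $i\sim j$ for adjacency. A *foundation* on $\Gamma$ consists of:

- an abelian group $V_i$ with an element $1_i$, for each vertex $i$;
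- an alternative division ring $A_{ij}$ for each directed edge, with $A_{ji}=A_{ij}^{\rm op}$;
- additive bijections $p_{ij}:V_i\to A_{ij}$ with $p_{ij}(1_i)=1$.

Each edge carries the pairing $V_i\times V_j\to A_{ij}$ given by $x\cdot y=p_{ij}(x)p_{ji}(y)$. An *isomorphism* of foundations is a graph isomorphism together with additive bijections of the $V_i$ and $A_{ij}$ preserving these pairings. A *residue* is the restriction to an induced subgraph.

For distinct neighbours $i,k$ of $j$, the *glueing* is
$$\gamma_{ijk}=p_{jk}p_{ji}^{-1}:A_{ij}\to A_{jk}.$$
This is the definition in [W], with $V_j$ naming the group along which the rings at $j$ are glued.

A glueing is *negative* if it is an isomorphism and *positive* if it is an anti-isomorphism. A residue is positive if all its glueings are; in particular, a single edge is positive. The foundation is *Moufang* if all glueings preserve $xyx$. In that case $xyx$ and $x^{-1}$ are well defined on each $V_j$.

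### Integrability

Let $Q=\bigoplus_i\mathbb Z\alpha_i$ and $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$. Put $(\alpha_i|\alpha_j)=2,-1,0$ according as $i=j$, $i\sim j$, or neither. Let $W=\langle s_i\rangle$ be the Weyl group and $\Phi=\bigcup_iW\alpha_i$ the set of roots.

An *RGD system* is a group generated by nontrivial subgroups $U_\alpha$, $\alpha\in\Phi$, such that:

- **(R1)** $[U_\alpha,U_\beta]\le\langle U_\gamma:\gamma\in(\alpha,\beta)\rangle$ for every prenilpotent pair $\alpha\ne\beta$.
- **(R2)** For $1\ne u\in U_{\alpha_i}$, some element of $U_{-\alpha_i}uU_{-\alpha_i}$ conjugates each $U_\alpha$ to $U_{s_i\alpha}$.
- **(R3)** $U_{-\alpha_i}\not\le\langle U_\alpha:\alpha>0\rangle$.

Here $[g,h]=g^{-1}h^{-1}gh$. A pair is *prenilpotent* if some element of $W$ makes both roots positive and another makes both negative. The usual open interval $(\alpha,\beta)$ contains $\alpha+\beta$ if this is a root.

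A foundation is *integrable* if there is an RGD system with isomorphisms $u_i:V_i\to U_{\alpha_i}$ and $u_{ij}:A_{ij}\to U_{\alpha_i+\alpha_j}$ such that
$$[u_i(x),u_j(y)]=u_{ij}(x\cdot y)\qquad(i\sim j).\tag{1}$$

This is equivalent to being the foundation of a twin building in the sense of [W]. Indeed, the root groups of a Moufang twin building form an RGD system, and every RGD system gives a Moufang twin building with those root groups [AB, 8.47(a), 8.80, 8.81]. For infinite $I$, that building is the union of the buildings of the finite connected subdiagrams. In the opposite direction we use only residues of rank at most 3.

### Results

For $a\in V_i$ and $j\ne i$, define $\lambda_j(a):V_j\to V_j$ by
$$\lambda_j(a)x=\begin{cases}p_{ji}^{-1}(a\cdot x)&\text{if } j\sim i,\\ x&\text{otherwise.}\end{cases}$$
Call a pair of additive maps $(S,T)$ on the two ends of an edge *admissible* if $Sx\cdot Ty$ depends only on $x\cdot y$.

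**Theorem A.** *A foundation is integrable if and only if it is Moufang and satisfies*

> **(H)** *For every edge $jk$, every vertex $i\notin\{j,k\}$ and every $a\in V_i$, the pair $(\lambda_j(a),\lambda_k(a))$ is admissible.*

*In particular, a foundation of rank at least 3 is integrable if and only if its connected rank 3 residues are.*

Two families appear in the classification.

- For a quaternion division algebra $\mathbb H$ and a totally ordered set $J$, the foundation $P_J(\mathbb H)$ has the complete graph on $J$ and $V_i=\mathbb H$. For $i<j$ it has $A_{ij}=\mathbb H$, $p_{ij}(x)=x$ and $p_{ji}(x)=\bar x$.
- For an octonion division algebra $\mathbb O$, the triangle $\tilde A_2(\mathbb O)$ has $V_i=A_{12}=A_{23}=A_{31}=\mathbb O$, and all $p_{ij}$ are the identity.

**Theorem B** (Weiß). *An integrable foundation is Moufang. A Moufang foundation is integrable if and only if, up to isomorphism, one of the following holds.*

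1. *The rings $A_{ij}$ are fields.*
2. *$\Gamma$ is a consistently oriented finite path, ray, two-sided infinite path or cycle. Each oriented edge carries the same skew field $D$, which is neither commutative nor quaternion. The glueings along the orientation are automorphisms of $D$, and are the identity unless $\Gamma$ is a cycle.*
3. *The rings are isomorphic to a quaternion division algebra $\mathbb H$, and each maximal connected positive residue is isomorphic to some $P_J(\mathbb H)$. These residues cover all edges, two of them share at most one vertex, and each vertex lies in at most two. Glueings between different ones are negative.*
4. *The foundation is a single edge over an octonion division algebra $\mathbb O$, or is $\tilde A_2(\mathbb O)$.*

*Moreover, a connected positive foundation over $\mathbb H$ is integrable if and only if it is isomorphic to some $P_J(\mathbb H)$.*

This is the main theorem of [W], stated at the end of its Part IV. We have made explicit two conditions that are tacit in that statement and used in its proof: the Moufang condition and the last sentence of case 3. The latter is needed to exclude triangles with exactly one positive glueing.

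### Previous work and what is new

Tits [T] initiated the classification and treated simply laced Moufang foundations without triangles. Mühlherr [M] proved integrability over fields and a covering theorem.

Weiß [W] proved the full classification. His necessity proof uses buildings at infinity, valuations of root groups, composition algebras over complete fields and the automorphism group of the octonion plane. His appendix gives a direct argument for triangles over skew fields. His existence proof combines Kac–Moody groups, the covering theorem and several fixed point constructions; the one for octonions is sketched. I know of no other proof of the full theorem.

Tits conjectured that integrability of 2-spherical Moufang foundations is detected in rank 3. Bischof [B] proved this, independently of the classification, for 3-spherical diagrams with at least six chambers per panel. For simply laced diagrams, 3-sphericity excludes triangles.

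The new contributions here are the uniform construction proving Theorem A and the elementary treatment of octonion triangles. They replace all the tools just listed. No result of [W], [M] or [B] is used.

Several ideas are borrowed.

- Section 2 is the usual computation with Hua automorphisms [TW, 33.10].
- Lemma 1 is a form of local triality, and Lemma 2 describes the inner derivations of $\mathfrak{sl}_3$ over an alternative ring; compare [F].
- Lemma 4 is Kac's construction [K]. Regrading at a vertex to obtain reflections has an analogue for Nichols algebras [AHS].
- Lemma 7 uses Hua's argument [H] and the special universal envelope of a Jordan algebra.
- Lemma 9 shortens the argument in the appendix of [W].

### Classical facts used

In an alternative division ring, the associator $[x,y,z]=(xy)z-x(yz)$ is alternating. Two elements and the centre generate an associative subring (Artin). We have $x^{-1}(xy)=y=(yx)x^{-1}$ and the Moufang identities
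$$(aba)x=a(b(ax)),\qquad x(aba)=((xa)b)a,\qquad (ax)(ya)=a(xy)a.\tag{2}$$
Put $\{abx\}=(a+x)b(a+x)-aba-xbx$. Linearizing (2) gives
$$\{abx\}y=a(b(xy))+x(b(ay)),\qquad y\{abx\}=((ya)b)x+((yx)b)a.\tag{3}$$

Section 4 also uses Jacobson's density theorem and the following facts [TW, Ch. 20; SV, §1.9]. A nonassociative alternative division ring is an octonion algebra. A noncommutative skew field that is quadratic over its centre is a quaternion algebra. An octonion that commutes with all elements, or associates with all pairs of elements, is central.

## 2. Necessity in Theorem A

Assume (1). For $0\ne a\in V_i$, choose $m(a)\in U_{-\alpha_i}u_i(a)U_{-\alpha_i}$ as in (R2). Then $h=m(a)m(1_i)^{-1}$ normalizes every root group.

Let $j\sim i$, and identify $V_i$ and $V_j$ with $A_{ij}$. By (R1), the groups $U_{\pm\alpha_i}$ normalize $U_{\alpha_j}\times U_{\alpha_i+\alpha_j}$. Conjugation by $U_{-\alpha_i}$ fixes the first factor pointwise and does not change the second coordinate. Also $u_j(y)^{u_i(a)}=u_j(y)u_{ij}(-ay)$. Since $m(a)^{\pm1}$ interchanges the factors, we get
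$$u_j(y)^{m(a)}=u_{ij}(-ay),\qquad u_j(y)^{m(a)^{-1}}=u_{ij}(ay).$$
Consequently $u_j(y)^h=u_j(ay)$ and $u_{ij}(z)^h=u_{ij}(a^{-1}z)$.

Write $u_i(x)^h=u_i(t(x))$. By (1), $t(x)(ay)=a^{-1}(xy)$. Taking $y=a^{-1}$ gives $t(x)=a^{-1}xa^{-1}$, so $t^{-1}(x)=axa$. As $t$ does not depend on $j$, the foundation is Moufang.

If $j\ne i$ is not adjacent to $i$, then $h$ centralizes $U_{\alpha_j}$. Thus $h$ induces $\lambda_j(a)$ on $V_j$ for every $j\ne i$. Conjugating (1) for the edge $jk$ by $h$ proves (H). The case $a=0$ is trivial. ∎

## 3. Sufficiency in Theorem A

Fix a Moufang foundation satisfying (H). All its rings have the same characteristic. We work over their prime field, so additive maps are linear.

Admissible pairs are closed under composition. Expanding $(x+Sx)\cdot(y+Ty)$ also shows:

> **(P)** If $(S,T)$ and $(1+S,1+T)$ are admissible, then $Sx\cdot y+x\cdot Ty$ depends only on $x\cdot y$.

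We use (H) to construct a graded Lie algebra, and then find the root groups among its automorphisms.

### 3.1. One edge

Let $A$ be an alternative division ring. Take six copies $A^{rs}$ of $A$, indexed by the off-diagonal positions of a $3\times3$ matrix. For distinct $r,s,t$, multiplication gives a product $A^{rs}\times A^{st}\to A^{rt}$. A *matrix derivation* is a family of six additive maps $d_{rs}$ satisfying the six rules
$$d_{rt}(xy)=d_{rs}(x)y+x\,d_{st}(y).\tag{$rst$}$$
Matrix derivations form a Lie algebra.

Call two maps $d,d':A\to A$ fixing $0$ *dual* if
$$d'(x^{-1})=-x^{-1}d(x)x^{-1}\qquad(x\ne0).$$
This relation is symmetric.

**Lemma 1.** *Suppose maps fixing $0$ satisfy $(rst)$. Then $(srt)$ holds if and only if $d_{rs},d_{sr}$ are dual, and $(rts)$ holds if and only if $d_{st},d_{ts}$ are dual.*

*Consequently, additive maps $d_{12},d_{21},d_{23},d_{32}$ extend to a matrix derivation if and only if both opposite pairs are dual and $d_{12}(x)y+x\,d_{23}(y)$ depends only on $xy$.*

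*Proof.* Evaluate $(srt)$ at $(x^{-1},xy)$ and substitute $(rst)$. It becomes
$$d_{sr}(x^{-1})(xy)=-x^{-1}(d_{rs}(x)y).$$
By (2), the right side is $-(x^{-1}d_{rs}(x)x^{-1})(xy)$. This proves the first equivalence. The second is the same calculation in $A^{\rm op}$.

The conditions in the last assertion are therefore necessary. If they hold, define $d_{13}$ by $(123)$ and let $d_{31}$ be its dual. The two equivalences give all six rules. Setting $y=1$ in $(123)$ and $(321)$ shows that the new maps are additive. ∎

**Lemma 2.** *For $a,b\in A$, the following maps form a matrix derivation:*
$$\begin{aligned}
d_{12}(x)&=\{abx\},& d_{23}(x)&=-b(ax),& d_{13}(x)&=a(bx),\\
d_{21}(x)&=-\{bax\},& d_{32}(x)&=(xb)a,& d_{31}(x)&=-(xa)b.
\end{aligned}\tag{4}$$

*Proof.* The rules $(123),(213),(312),(321)$ are instances of (3). By (2),
$$x^{-1}(b(ax))x^{-1}=(x^{-1}b)a,$$
so $d_{23}$ and $d_{32}$ are dual. Lemma 1 gives $(132)$ and $(231)$. ∎

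### 3.2. The degree zero part

Let $\mathfrak h$ be the space of families $d=(d_i^+,d_i^-)_{i\in I}$ of endomorphisms of the $V_i$ such that:

- $d_i^+$ and $d_i^-$ are dual for every $i$;
- $d_j^+x\cdot y+x\cdot d_k^+y$ depends only on $x\cdot y$, for every edge $jk$.

By Lemma 1, this says that $(d_j^+,d_j^-,d_k^+,d_k^-)$ extends to a matrix derivation on every edge. Hence $\mathfrak h$ is a Lie algebra. It contains the central elements $\partial_i$, whose components are $(1,-1)$ at $i$ and zero elsewhere.

For $a,b\in V_i$, define a family $D_i(a,b)$ using (4). Its component at $i$ is $(d_{12},d_{21})$, which is well defined by the Moufang condition. Its component at $j\sim i$ is $(d_{23},d_{32})$, computed in $A_{ij}$. All other components are zero.

**Lemma 3.** *We have $D_i(a,b)\in\mathfrak h$, and for $d\in\mathfrak h$,*
$$[d,D_i(a,b)]=D_i(d_i^+a,b)+D_i(a,d_i^-b).\tag{5}$$

*Proof.* Lemmas 1 and 2 give duality at all vertices and the edge condition on edges containing $i$. Let $jk$ be another edge, and assume $b\ne0$. By (H), the pair
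$$(S,T)=(\lambda_j(b)\lambda_j(a),\ \lambda_k(b)\lambda_k(a))$$
is admissible. If neither $j$ nor $k$ is adjacent to $i$, there is nothing to prove. If exactly one is, this admissibility is the required condition. If both are, replacing $a$ by $a+b^{-1}$ shows that $(1+S,1+T)$ is admissible, and (P) applies.

To check (5) on an edge $ij$, regard $a$ as an element of $A^{12}$ and $b$ as an element of $A^{21}$. The last two columns of (4) are composites of matrix products. The rules $(rst)$ for $d$ therefore give (5) on those four copies of $A$. Both sides are matrix derivations, and $A^{12}=A^{13}A^{32}$, $A^{21}=A^{23}A^{31}$. So (5) holds on all six copies. At the remaining vertices both sides vanish. ∎

This is the only use of (H) in the construction.

### 3.3. The Lie algebra

A *local Lie algebra* $M=M_{-1}\oplus M_0\oplus M_1$ consists of a Lie algebra $M_0$, two $M_0$-modules $M_{\pm1}$, and an equivariant bilinear bracket $M_1\times M_{-1}\to M_0$.

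Call a $\mathbb Z$-graded Lie algebra $L$ *minimal* if its local part $L_{-1}\oplus L_0\oplus L_1$ generates it and $\bigoplus_{|n|\ge2}L_n$ contains no nonzero ideal.

**Lemma 4.**

1. *Every local Lie algebra $M$ is the local part of a minimal $L$. For $n>0$, $L_{\pm n}$ is spanned by brackets of $n$ elements of $M_{\pm1}$.*
2. *Every graded automorphism of the local part of a minimal $L$ extends to $L$.*
3. *In a minimal $L$, an element of $L_{\pm n}$, $n\ge2$, that commutes with $L_{\mp1}$ is zero.*

*Proof.* Let $\tilde L$ be the Lie algebra generated by the space $M$ subject to its given brackets. By the Jacobi identity, it is spanned by $M_0$, the iterated brackets of $M_1$, and those of $M_{-1}$.

To see that $M$ embeds, consider $T(M_{-1})\otimes U(M_0)$, where $T$ is the tensor algebra and $U$ the enveloping algebra. Let $M_0$ act by the tensor product action and $M_{-1}$ by left multiplication. Let $x\in M_1$ kill $1\otimes U(M_0)$ and act recursively by
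$$x(yv)=y(xv)+[x,y]v\qquad(y\in M_{-1}).$$
For $h\in M_0$, the relation $[h,x]v=h(xv)-x(hv)$ follows from equivariance by induction on tensor degree. The other relations hold by definition. Applying this representation to $1\otimes1$ shows that $M_{-1}\oplus M_0$ embeds in $\tilde L$. By symmetry, so does $M_1$.

Let $R$ be the largest ideal inside $\bigoplus_{|n|\ge2}\tilde L_n$. It is graded, since the homogeneous components of its elements span another such ideal. Then $\tilde L/R$ proves (1).

Any minimal algebra with local part $M$ is a quotient of $\tilde L$, and minimality forces the kernel to be $R$. Automorphisms of $M$ extend to $\tilde L$ and preserve $R$. This proves (2).

For (3), let $Z$ be the centralizer of $L_{-1}$ in $L_n$. It is $L_0$-stable, so the Jacobi identity shows that $\sum_{r\ge0}(\operatorname{ad}L_1)^rZ$ is an ideal. It lies in degrees at least 2, hence vanishes. The other sign is symmetric. ∎

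Take $M_0=\mathfrak h$, $M_1=\bigoplus_i e_i(V_i)$ and $M_{-1}=\bigoplus_i f_i(V_i)$, where $e_i(V_i)$ and $f_i(V_i)$ are copies of $V_i$. Set
$$[d,e_i(x)]=e_i(d_i^+x),\qquad [d,f_i(x)]=f_i(d_i^-x),\qquad [e_i(a),f_i(b)]=D_i(a,b),$$
and $[e_i(a),f_j(b)]=0$ for $i\ne j$. By (5), this is a local Lie algebra. Let $L$ be its minimal Lie algebra.

Giving $e_i(V_i)$ degree $\alpha_i$ and $f_i(V_i)$ degree $-\alpha_i$ defines a $Q$-grading on $L$, by the argument used for $R$ above. All degrees lie in $Q_+\cup-Q_+$. The operator $\operatorname{ad}\partial_i$ acts on $L_\delta$ as the coefficient $\delta_i$ of $\alpha_i$ in $\delta$.

Formulas (4) are symmetric under interchanging $e$ and $f$, reversing all ring products, and replacing $D_i(a,b)$ by $-D_i(b,a)$. We use this symmetry to halve the calculations.

By Lemma 4(3), a relation in positive degrees of height at least 2 can be tested by bracketing with the $f$'s. Thus $[e_i(a),e_i(c)]=0$, because $\{abc\}=\{cba\}$. Likewise $[e_i(a),e_j(x)]=0$ for distinct nonadjacent $i,j$.

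For $i\sim j$, identify $V_i,V_j$ with $A_{ij}$. Then (4) gives
$$[f_i(b),[e_i(a),e_j(x)]]=e_j(b(ax)),\qquad [[e_i(a),e_j(x)],f_j(y)]=e_i((ax)y).$$
So $[e_i(a),e_j(x)]$ depends only on $ax$, and determines it. We obtain additive bijections $e_{ij}:A_{ij}\to L_{\alpha_i+\alpha_j}$ and, symmetrically, $f_{ij}:A_{ij}\to L_{-\alpha_i-\alpha_j}$, with
$$\begin{aligned}
{[e_i(a),e_j(x)]}&=e_{ij}(ax),& [f_j(y),f_i(b)]&=f_{ij}(yb),\\
[f_i(b),e_{ij}(z)]&=e_j(bz),& [f_{ij}(z),e_i(a)]&=f_j(za),\\
[e_{ij}(z),f_j(y)]&=e_i(zy),& [e_j(x),f_{ij}(z)]&=f_i(xz).
\end{aligned}\tag{6}$$
The element $D_i(a,b)$ acts on these two spaces by $d_{13}$ and $d_{31}$ from (4).

Finally, $[e_i(a),e_{ij}(z)]=0$. Its bracket with $f_j(y)$ lies in $[e_i(V_i),e_i(V_i)]=0$. Its bracket with $f_i(b)$ is $e_{ij}(a(bz))-e_{ij}(a(bz))=0$. Symmetrically, $[f_i(b),f_{ij}(z)]=0$.

### 3.4. Exponentials

Fix $i$, and regrade $L$ by giving $\alpha_i$ degree $0$ and every other simple root degree $1$. From now on, $M$ denotes the local part for this new grading. By the relations just proved,
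$$M_0=L_{-\alpha_i}\oplus\mathfrak h\oplus L_{\alpha_i},\qquad
M_{\pm1}=\bigoplus_{j\ne i}L_{\pm\alpha_j}\oplus\bigoplus_{j\sim i}L_{\pm(\alpha_i+\alpha_j)}.\tag{7}$$

The algebra $L$ is still minimal, since its local part has grown and the sum of the other components has shrunk. By Lemma 4(2), **it suffices to construct exponentials on $M$**. This is why no divided powers are needed.

The algebra $M_0$ acts faithfully on $M_1\oplus M_{-1}$. Indeed, the kernel is $Q$-graded. Since $i$ has a neighbour, (6) shows that $L_{\pm\alpha_i}$ acts faithfully and that $L_{\pm\alpha_i}\subseteq[M_1,M_{-1}]$. An element of $\mathfrak h$ in the kernel therefore kills all $e$'s and $f$'s, so it is zero.

**Lemma 5.** *For $a\in V_i$, there is an automorphism $X(a)$ of $L$ of the form*
$$1+\operatorname{ad}e_i(a)+(\text{components of degrees }2\alpha_i,3\alpha_i,\dots).$$
*There is a corresponding automorphism $Y(a)$ for $f_i(a)$. For $a\ne0$, the automorphism*
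$$m_i(a)=Y(-a^{-1})X(a)Y(-a^{-1})$$
*maps each $L_\delta$ onto $L_{s_i\delta}$.*

*Proof.* On $M$, put $X=1+E+q$. Here $E=\operatorname{ad}e_i(a)$, $q(f_i(b))=-e_i(aba)$, and $q$ vanishes on the other $Q$-components. The map $X$ is bijective, since $X-1$ is nilpotent.

Let $(u,v)$ be a $Q$-homogeneous pair in $M_0\times M_{\pm1}$ or $M_1\times M_{-1}$. Since $E$ is a derivation, $[Xu,Xv]-X[u,v]$ has components only in the degrees $\deg u+\deg v+n\alpha_i$ with $n\ge2$.

By (7), such a degree occurs in $M$ in just three cases, each with $n=2$ and $j\sim i$. Formulas (4) and (6) give:

| $u$ | $v$ | $[Xu,Xv]-X[u,v]$ |
|---|---|---|
| $f_i(b)$ | $e_j(x)$ | $e_{ij}\big(a(b(ax))-(aba)x\big)$ |
| $f_i(b)$ | $f_{ij}(z)$ | $f_j\big(z(aba)-((za)b)a\big)$ |
| $e_j(x)$ | $f_{ij}(z)$ | $e_i\big(a(xz)a-(ax)(za)\big)$ |

These vanish by the three Moufang identities.

In particular, $\operatorname{ad}(Xu)=X(\operatorname{ad}u)X^{-1}$ on $M_1\oplus M_{-1}$ for $u\in M_0$. By faithfulness, $X$ also preserves brackets within $M_0$. Hence $X$ extends to an automorphism of $L$. The extension has the stated form because $M$ generates $L$. Symmetry gives $Y(a)$.

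Now let $F=\operatorname{ad}f_i(a^{-1})$. On $M_{\pm1}$ we have $m_i(a)=(1-F)(1+E)(1-F)$. This fixes $L_{\pm\alpha_j}$ when $j\ne i$ is not adjacent to $i$.

For $j\sim i$, (6) shows that $E$ and $F$ are mutually inverse maps between $L_{\alpha_j}$ and $L_{\alpha_i+\alpha_j}$, and also between $L_{-\alpha_i-\alpha_j}$ and $L_{-\alpha_j}$. On each of these pairs of spaces, $m_i(a)$ is therefore
$$\begin{pmatrix}1&-1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&-1\\0&1\end{pmatrix}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Thus $m_i(a)$ transforms degrees by $s_i$ on $M_{\pm1}$. It does so on $M_0$ by faithfulness, and then on $L$ by generation. ∎

### 3.5. Root groups

One lemma gives all the commutator relations.

**Lemma 6.** *If a nonzero derivation of $L$ is homogeneous of degree $\delta\in Q_+$, then $(\delta|\delta)\le2$.*

*Proof.* Let $\Omega\subseteq Q$ be the set of degrees of nonzero homogeneous derivations. It is $W$-invariant by Lemma 5.

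First, $\Omega\subseteq Q_+\cup-Q_+$. Suppose that $d\ne0$ has a degree $\delta$ with coefficients of both signs. Then $d(\mathfrak h)\subseteq L_\delta=0$. Hence $d$ commutes with every $\operatorname{ad}\partial_i$, which means that $\delta_i d=0$ for every $i$. But $d$ is nonzero on some $L_{\pm\alpha_i}$, so $\delta\pm\alpha_i\in Q_+\cup-Q_+$. This forces $\delta_i=\mp1$, a contradiction.

Next, $n\alpha_i\notin\Omega$ for $n\ge2$. By (7), a derivation of that degree kills $\mathfrak h$ and $M_{\pm1}$, and these generate $L$.

If the lemma fails, choose a counterexample $\delta$ of least height. There is an $i$ with $(\delta|\alpha_i)>0$. Since $\delta$ is not a multiple of $\alpha_i$, the element $s_i\delta\in\Omega$ has a positive coefficient and so lies in $Q_+$. It is a counterexample of smaller height. ∎

Call an automorphism of $L$ *unipotent* if it has the form
$$g=1+\sum_{0\ne\delta\in Q_+}g_\delta,$$
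where $g_\delta$ has degree $\delta$ and the sum is finite on each vector. Products and inverses of such automorphisms are computed as for formal power series. A nonzero $g_\delta$ of least height is a derivation. Lemma 6 therefore gives:

> **(U)** A unipotent automorphism is trivial if $(\delta|\delta)>2$ for every $\delta\ne0$ with $g_\delta\ne0$.

For $\alpha\in\Phi$ and $z\in L_\alpha$, there is a unique automorphism
$$\exp z=1+\operatorname{ad}z+(\text{components of degrees }2\alpha,3\alpha,\dots).$$
Indeed, conjugation by the $m_i(a)$ reduces this to simple $\alpha$. Existence is then Lemma 5, and uniqueness follows from (U).

By uniqueness, $\exp$ is a homomorphism on $L_\alpha$, and
$$m_i(a)(\exp z)m_i(a)^{-1}=\exp(m_i(a)z).$$
It is injective, since $[\partial_i,z]=z$ for $z\in L_{\alpha_i}$.

Set $U_\alpha=\exp L_\alpha$. Lemma 5 gives (R2). The positive root groups generate a group of unipotent automorphisms, whereas a nontrivial element of $U_{-\alpha_i}$ has a nonzero component of degree $-\alpha_i$. This gives (R3).

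For (R1), conjugate a prenilpotent pair $\alpha\ne\beta$ so that both roots are positive. They are linearly independent. Also $(\alpha|\beta)\ge-1$. Otherwise their two reflections would produce infinitely many roots in $\mathbb Z_{\ge0}\alpha+\mathbb Z_{\ge0}\beta$, and one element of $W$ would make them all negative, which is impossible.

For $y\in L_\alpha$ and $z\in L_\beta$, multiplication of the series gives
$$[\exp y,\exp z]=1+\operatorname{ad}[y,z]+\cdots.$$
Every term other than $1$ has degree $m\alpha+n\beta$ with $m,n\ge1$. The omitted terms have $(m,n)\ne(1,1)$.

If $(\alpha|\beta)\ge0$, all these degrees have square length greater than 2, so the commutator is trivial by (U).

If $(\alpha|\beta)=-1$, then $\alpha+\beta$ is a root. The square length $2(m^2-mn+n^2)$ exceeds 2 unless $m=n=1$. Applying (U) to $[\exp y,\exp z]\exp(-[y,z])$ gives
$$[\exp y,\exp z]=\exp[y,z].$$

This proves (R1). Together with (6), it also proves (1) for $u_i=\exp\circ e_i$ and $u_{ij}=\exp\circ e_{ij}$. Theorem A follows. ∎

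## 4. Solving (H)

Fix a Moufang foundation and distinct neighbours $i,k$ of $j$. Identify $V_j$ and $V_k$ with $A=A_{jk}$. Identify $A_{ij}$ with $A$ by $\gamma_{ijk}$, and $V_i$ with $A$ by $\gamma_{ijk}p_{ij}$.

The product of $A_{ij}$ becomes a second product $*$ on $A$, with the same identity and with $x*y*x=xyx$. In this notation, $\lambda_j(a)x=a*x$.

**Lemma 7.**

1. *If $A$ is associative, then $*$ is the product of $A$ or its opposite.*
2. *If $A$ is an octonion algebra, there is an additive bijection $\varphi:A\to A$ satisfying one of the identities*
$$\textup{(R)}\quad\varphi(a*x)=\varphi(a)x,\qquad\qquad \textup{(L)}\quad\varphi(a*x)=x\varphi(a).$$

*Proof.* The two products have the same squares and triple products. For $z=s*t$, Artin's theorem in $(A,*)$ gives $z^2+st^2s=\{zts\}$. If $s,t,z$ lie in an associative subring of $A$, this reads
$$(z-st)(z-ts)=0.\tag{8}$$

In case (1), it follows that $s*t\in\{st,ts\}$ for all $s,t$. A group is not the union of two proper subgroups. Applying this first to $t$ and then to $s$ proves (1).

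In case (2), $(A,*)$ is also an octonion algebra, by (1) with the products exchanged. Let $K$ be the centre of $A$. For $s\in K$, equation (8) applies and gives $s*t=st$. Likewise $t*s=st$. Hence $K$ is central in $(A,*)$, and $*$ is $K$-bilinear.

Let $C$ be the associative $K$-algebra generated by a linear image $\iota(A)$, subject to $\iota(1)=1$ and $\iota(x)^2=\iota(x^2)$. Choose a basis $1,b_1,\dots,b_7$ of $A$. Squares and anticommutators of the $\iota(b_r)$ lie in $\iota(A)$. So their ordered square-free monomials span $C$, and $\dim C\le128$.

Left multiplication, right multiplication and right $*$-multiplication each make $A$ a $C$-module. All three modules are simple, by the division property. The first two have endomorphism ring $K$: an endomorphism is multiplication by an element that associates with all pairs.

The first two modules are not isomorphic. An isomorphism taking $1$ to $w$ would give $w(xy)=(wy)x$ for all $x,y$. Setting $x=w$ makes $w$ central, and then $A$ would be commutative.

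By the density theorem, $C$ maps onto $M_8(K)\times M_8(K)$. The dimension bound makes this an isomorphism. The third module is therefore isomorphic to one of the first two, which is (2). ∎

By connectedness, either all the rings of the foundation are octonion algebras, or all are skew fields and each glueing is positive or negative.

**Lemma 8.** *A residue whose graph is the path $i\sim j\sim k$ satisfies (H) if and only if its glueing is negative and $A$ is associative.*

*Proof.* Comparing $(x,y)$ with $(xy,1)$, condition (H) for $i$ says that $(a*x)y=a*(xy)$. Setting $x=1$ shows that the two products agree. The identity is then the associative law. The condition for $k$ is symmetric. ∎

**Lemma 9.** *A triangle over skew fields satisfies (H) if and only if either all its glueings are negative, or all are positive, $A$ is a quaternion algebra, and its holonomy $\gamma_{ijk}\gamma_{kij}\gamma_{jki}$ is the standard involution.*

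*Proof.* Let $\theta$ be the inverse of the holonomy. We have $\lambda_j(a)x=ax$ or $xa$, according as the glueing at $j$ is negative or positive. Similarly, $\lambda_k(a)y=y\theta(a)$ or $\theta(a)y$, according to the glueing at $k$.

An expression $xcy$ depends only on $xy$ exactly when $c$ is central. So (H) holds for $i$ if both glueings are negative, which covers fields. If $A$ is noncommutative, it fails when exactly one is positive. When both are positive, it says that $a\theta(a)$ is central for every $a$.

In this last case, replacing $a$ by $a+1$ shows that $a+\theta(a)$ is central as well. Thus
$$a^2-(a+\theta(a))a+a\theta(a)=0$$
is a quadratic equation over the centre. Hence $A$ is a quaternion algebra and $\theta(a)=\bar a$ for noncentral $a$. Additivity gives this for all $a$. Conversely, $a\bar a$ is always central.

Apply this argument at all three vertices. The condition on the holonomy is independent of the labelling, because isomorphisms and anti-isomorphisms preserve the standard involution. ∎

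**Lemma 10.** *An octonion triangle satisfying (H) is isomorphic to $\tilde A_2(A)$, and admits no bijection $\varphi$ satisfying (L).*

*Proof.* Let $\varphi$ satisfy (R) or (L). Put $b=\varphi^{-1}(1)$, so that $\varphi=\lambda_j(b)^{-1}$. For $c=\varphi(a)$, set
$$S_c=\lambda_j(b^{-1})\lambda_j(a),\qquad T_c=\lambda_k(b^{-1})\lambda_k(a),\qquad c'=T_c(1).$$
The pair $(S_c,T_c)$ is admissible, is additive in $c$, and equals $(1,1)$ for $c=1$. By (P),
$$(S_cx)y+x(T_cy)=S_c(xy)+(xy)c'.\tag{9}$$
For $y\ne0$, the map $c\mapsto T_cy$ is onto $A$. Let $K$ be the centre of $A$.

*Suppose (L) holds.* Then $S_cx=xc$. Setting $x=1$ in (9) gives $T_cy=y(c+c')-cy$. Substituting back gives $[x,y,2c+c']=0$, so $\kappa=2c+c'\in K$. Therefore
$$T_cy=\kappa y-(yc+cy).$$
Choose $y\notin K$ of trace zero. Since $y^2\in K$, the element $y$ commutes with every $T_cy$, and hence with all of $A$. This is a contradiction.

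*Thus (R) holds*, and $S_cx=cx$. Setting $x=1$ in (9) gives $T_cy=yc'$. Substituting back gives $[x,y,c'-c]=0$, so $\kappa=c'-c\in K$. By admissibility,
$$(cx)(yc')=c(xy)c+\kappa\,(cx)y$$
depends only on $xy$. If $\kappa\ne0$, this forces $(cx)y=c(xy)$, so $c\in K$. Hence $c'=c$ for $c\notin K$, and by additivity for every $c$.

We have shown that
$$\varphi(a*x)=\varphi(a)x,\qquad \lambda_k(b)^{-1}\lambda_k(a)y=y\varphi(a).$$
Apply $\varphi$ to $V_i$ and $A_{ij}$, apply $(p_{ki}\lambda_k(b))^{-1}$ to $A_{ki}$, and leave $V_j,V_k,A_{jk}$ unchanged. The pairings on $(i,j)$, $(j,k)$ and $(k,i)$ all become the multiplication of $A$. This is the required isomorphism. ∎

### Proof of Theorem B

By Theorem A, we must determine when (H) holds.

**Octonions.** Lemma 8 excludes induced paths on three vertices, so $\Gamma$ is complete.

Suppose $i,j,k,l$ are distinct vertices. Lemmas 7 and 10 give bijections $A_{ij}\to A_{jk}$ and $A_{lj}\to A_{jk}$ commuting with right multiplication by $V_j$. Composing one with the inverse of the other gives such a bijection $A_{ij}\to A_{lj}$. Since $A_{lj}=A_{jl}^{\rm op}$, it satisfies (L) for the triangle $i,j,l$. This contradicts Lemma 10.

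Only a single edge and $\tilde A_2(\mathbb O)$ remain. For the edge, (H) is vacuous. For $\tilde A_2(\mathbb O)$, it follows from $(ax)(ya)=a(xy)a$.

**Fields.** All glueings are negative, so (H) holds by Lemmas 8 and 9.

**Noncommutative skew fields.** Each neighbour $k$ of $j$ gives $V_j$ a ring structure through $p_{jk}$. By Lemma 7, any two of these structures are equal or opposite. The neighbours of $j$ thus fall into at most two classes. The glueing $\gamma_{ijk}$ is positive exactly when $i$ and $k$ belong to the same class.

If the rings are not quaternion algebras, Lemmas 8 and 9 say that (H) holds exactly when all glueings are negative. In that case every vertex has at most two neighbours, so $\Gamma$ is a path, ray, two-sided infinite path or cycle. Identifying successive rings by the glueings gives case 2.

If the rings are quaternion algebras, Lemmas 8 and 9 say that (H) is equivalent to:

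> **(Q)** Every positive glueing belongs to a positive triangle whose holonomy is the standard involution.

First consider a connected positive foundation. Each $V_i$ has a single ring structure, and $\tau_{ij}=p_{ji}^{-1}p_{ij}:V_i\to V_j$ is an anti-isomorphism. Write $\sigma$ for the standard involution. Condition (Q) says that the graph is complete and $\tau_{ij}\tau_{ki}\tau_{jk}=\sigma$ on every triangle.

This holds for $P_J(\mathbb H)$, where every $\tau_{ij}$ is $\sigma$. Conversely, it makes the maps $\sigma\tau_{ij}$ a compatible system of ring isomorphisms. Using them to identify all $V_i$ with $\mathbb H$ gives $\tau_{ij}=\sigma$. The foundation is then $P_J(\mathbb H)$. This proves the last assertion of Theorem B.

Now assume (Q) for an arbitrary quaternion foundation. Given an edge $ji$, let $B$ consist of $j$ and the class of $i$ among the neighbours of $j$. By (Q), $B$ is complete. At any other vertex of $B$, all its neighbours in $B$ belong to the class of $j$, again by (Q). Hence $B$ is positive.

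Any connected positive residue containing the edge $ji$ is complete by (Q), and so lies in $B$. Thus $B$ is the unique maximal connected positive residue containing that edge. By the preceding argument, it is isomorphic to some $P_J(\mathbb H)$.

The maximal such residues through $j$ therefore correspond to the classes of neighbours of $j$. There are at most two, and glueings between them are negative. This gives every condition in case 3.

Conversely, those conditions place each positive glueing inside some $P_J(\mathbb H)$, so (Q) holds. ∎

## References

- [AB] P. Abramenko and K. S. Brown, *Buildings: Theory and Applications*, Graduate Texts in Mathematics 248, Springer, 2008.
- [AHS] N. Andruskiewitsch, I. Heckenberger and H.-J. Schneider, The Nichols algebra of a semisimple Yetter–Drinfeld module, *Amer. J. Math.* 132 (2010).
- [B] S. Bischof, *3-spherical twin buildings*, arXiv:2307.09073.
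- [F] J. R. Faulkner, Barbilian planes, *Geom. Dedicata* 30 (1989).
- [H] L.-K. Hua, On the automorphisms of a sfield, *Proc. Nat. Acad. Sci. USA* 35 (1949).
- [K] V. G. Kac, Simple irreducible graded Lie algebras of finite growth, *Math. USSR-Izv.* 2 (1968).
- [M] B. Mühlherr, Locally split and locally finite twin buildings of 2-spherical type, *J. Reine Angew. Math.* 511 (1999).
- [SV] T. A. Springer and F. D. Veldkamp, *Octonions, Jordan Algebras and Exceptional Groups*, Springer, 2000.
- [T] J. Tits, Twin buildings and groups of Kac–Moody type, in *Groups, Combinatorics and Geometry (Durham, 1990)*, Cambridge University Press, 1992.
- [TW] J. Tits and R. M. Weiss, *Moufang Polygons*, Springer, 2002.
- [W] S. Weiß, *Integrability of Moufang Foundations: A Contribution to the Classification of Twin Buildings*, dissertation, Gießen, 2013; arXiv:1410.5211.
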